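# Beyond factorizable models: an area law for inverse problems and the threshold of their locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the reconstruction of the couplings of a spin model from their conjugate averages, without assuming that the distribution factorizes. At every temperature this inverse problem obeys an area law: solving it in an isolated region produces a total error bounded by the size of the boundary. For any finite-range model with bounded couplings on $\mathbb Z^d$, an explicit sum over clusters of diameter less than $r$ then gives the entropy per site, and the couplings in mean square, with error $O(1/r)$. For the zero-field Ising model in $d\ge2$, with couplings of either sign bounded by $b$, I bound the accuracy of the best local method. Its error is exponentially small in $r$ if $b$ is below the critical coupling $\beta_c$, and exactly of order $1/r$ if $b>\beta_c$. The same threshold separates uniform exponential decay of the inverse Fisher information from the absence of uniform decay. I also obtain a linear-time approximation scheme on lattices, and show that local methods fail on expanders of large girth.

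## 1. Introduction

Maximum entropy modelling requires finding the couplings that reproduce a given set of averages. On general graphs this task is computationally hard [1, 2]. It becomes tractable if more is measured, such as whole configurations [3], correlations of higher order [4], or the marginals of neighbourhoods [5]. When only the conjugate averages are available, one usually relies on mean-field formulas [6] or cluster expansions [7]. These presuppose that the problem is *local*, meaning that a coupling is essentially fixed by the data near it.

Mastromatteo [8] derived locality from factorization. For trees, and for chains containing all interactions up to a given range, the entropy is a sum of small cluster terms, the couplings are explicit, and the inverse Fisher information is sparse. These are instances of decomposable models [9], the only graphical models with a rational maximum likelihood estimator [10]. Related sparsity results are given in [11]. Without factorization, locality has been proved at sufficiently high temperature [12]. Both [7] and [8] argue that it holds much more widely, even when correlations are long ranged. I know of no earlier proof of this, nor of a determination of its limits.

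In this work I remove the factorization hypothesis and quantify how much locality survives.

- On any lattice and at any temperature, a weighted cluster expansion converges to the entropy and to the couplings, with error $O(1/r)$ (Theorems 1 and 2).
- For the Ising model, no local method improves on this rate once the bound on the couplings exceeds $\beta_c$. Below $\beta_c$, locality is exponential (Theorem 3).

The upper bounds build on known ideas. Strong convexity of the log-partition function is the main tool of [13]. Surface bounds on the free energy underlie the thermal area law [14] and the approximation of partition functions in [15]. Fitting pieces of a model separately is the piecewise training of [16]. The new results are the area law for the inferred couplings, the matching lower bound, and the threshold.

Section 2 sets up the problem and proves the area law. Section 3 treats lattice models, and Section 4 turns to sampled data and algorithms. Section 5 discusses general graphs, and Section 6 concludes.

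## 2. The inverse problem

Let $V$ be a set of $N$ sites carrying spins $s_i=\pm1$, and let $\Gamma_1,\dots,\Gamma_M$ be distinct non-empty subsets of $V$. I consider
$$
p_g(s)=\frac1{Z(g)}\exp\Big(\sum_{\mu}g_\mu\phi_\mu(s)\Big),\qquad \phi_\mu(s)=\prod_{i\in\Gamma_\mu}s_i .
$$
Each $\Gamma_\mu$ has at most $K$ sites, and each site belongs to between one and $D$ of them. The true couplings satisfy $|g_\mu|\le b$. The inverse temperature is absorbed in $g$, and $b$ is arbitrary. Positive constants $c,C$ may depend on $b,K,D$, the dimension and the interaction range, but not on the size of the system.

The data are $m_\mu=\langle\phi_\mu\rangle_g$, and the Fisher information is $\chi=\partial m/\partial g$. An estimator is *$r$-local* if its output for $\mu$ depends only on the $m_\nu$ with $\operatorname{dist}(\Gamma_\mu,\Gamma_\nu)\le r$. It may depend in any way on $\mu$, on $b$ and on the geometry. Distances are taken in the maximum norm on $\mathbb Z^d$, and in the graph metric otherwise.

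For $\Lambda\subseteq V$, write $\mu\subset\Lambda$ if $\Gamma_\mu\subseteq\Lambda$, and define
$$
\mathcal L_\Lambda(x;m)=\log\sum_{s_\Lambda}e^{\sum_{\mu\subset\Lambda}x_\mu\phi_\mu}-\sum_{\mu\subset\Lambda}x_\mu m_\mu,\qquad S_\Lambda(m)=\min_x\mathcal L_\Lambda(x;m).
$$
Since $p_g>0$, the minimizer exists and is unique, and it equals $g^\Lambda=-\nabla S_\Lambda$. It solves the inverse problem for $\Lambda$ in isolation. For the whole system, $S=S_V$ is the entropy and $g^V=g$. The Kullback–Leibler divergence is
$$
\mathrm{KL}(p_g\|p_x)=\mathcal L_V(x;m)-\mathcal L_V(g;m).\tag{1}
$$

There is no a priori bound on $g^\Lambda$, so I need a convexity estimate valid for all $x$. Set $\psi(u)=\log\cosh u$.

**Lemma 1.** *For $|g_\mu|\le b$ and every $x\in\mathbb R^M$,*
$$
\mathrm{KL}(p_g\|p_x)\ge\kappa\sum_\mu\psi(x_\mu-g_\mu),\qquad \kappa=\frac{e^{-2bKD^2}}{KD^2}.\tag{2}
$$

*Proof.* Put $\delta=x-g$. Given the other spins, $s_i$ feels the field $a_i$ under $p_g$ and $a_i+u_i$ under $p_x$, where
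$$
a_i=s_i\sum_{\mu:\,i\in\Gamma_\mu}g_\mu\phi_\mu,\qquad u_i=s_i\sum_{\mu:\,i\in\Gamma_\mu}\delta_\mu\phi_\mu .
$$
The divergence between these conditional laws is $\psi(a_i+u_i)-\psi(a_i)-u_i\psi'(a_i)$. Since $\psi''(a+u)\ge e^{-2|a|}\psi''(u)$ and $|a_i|\le bD$, it is at least $e^{-2bD}\psi(u_i)$.

The function $u_i$ depends on at most $D(K-1)$ spins. Each spin takes each value with conditional probability at least $\frac12e^{-2bD}$. Denoting the uniform average by $\langle\cdot\rangle_0$, this gives
$$
\langle\psi(u_i)\rangle_g\ge e^{-2bD^2(K-1)}\langle\psi(u_i)\rangle_0 .
$$
The function $\psi$ is even and convex, and distinct monomials are orthonormal under $\langle\cdot\rangle_0$. Hence, whenever $i\in\Gamma_\mu$,
$$
\langle\psi(u_i)\rangle_0=\langle\psi(u_is_i\phi_\mu)\rangle_0\ge\psi(\delta_\mu).
$$

Colour the sites with $KD$ colours so that no $\Gamma_\mu$ contains two sites of the same colour. Under both distributions, the spins of a colour class $I$ are independent given the rest. The chain rule therefore gives
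$$
\mathrm{KL}(p_g\|p_x)\ge e^{-2bKD^2}\sum_{i\in I}\frac1D\sum_{\mu:\,i\in\Gamma_\mu}\psi(\delta_\mu).
$$
Averaging over the colours proves (2). ∎

Expanding (2) around $x=g$ shows that $\chi\succeq\kappa$ on $[-b,b]^M$. To convert $\psi$ into a squared error, let $[x]$ be the projection of $x$ on this box. As $\psi''\ge\cosh^{-2}(2b)$ on $[-2b,2b]$,
$$
([x]_\mu-g_\mu)^2\le2\cosh^2(2b)\,\psi(x_\mu-g_\mu).\tag{3}
$$

Given a partition $\mathcal P$ of $V$, call $\mu$ *cut* if it lies in no block, and let $|\partial\mathcal P|$ be the number of cut interactions. Let $g^{\mathcal P}$ equal $g^\Lambda$ in each block $\Lambda$ and vanish on the cut interactions.

**Theorem 1 (area law).** *For every partition,*
$$
0\le\sum_{\Lambda\in\mathcal P}S_\Lambda-S\le2b\,|\partial\mathcal P|,\qquad \sum_\mu\psi(g^{\mathcal P}_\mu-g_\mu)\le\frac{2b}{\kappa}\,|\partial\mathcal P|.
$$

*Proof.* If $x$ vanishes on the cut interactions, then $\mathcal L_V(x;m)=\sum_\Lambda\mathcal L_\Lambda(x;m)$. Thus $g^{\mathcal P}$ minimizes $\mathcal L_V$ among such $x$, and the minimum is $\sum_\Lambda S_\Lambda$. Let $g^0$ be $g$ with the cut couplings set to zero. Since $|\partial\mathcal L_V/\partial x_\mu|\le2$, equation (1) gives
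$$
\sum_\Lambda S_\Lambda-S=\mathrm{KL}(p_g\|p_{g^{\mathcal P}})\le\mathcal L_V(g^0;m)-\mathcal L_V(g;m)\le2b\,|\partial\mathcal P|.
$$
Lemma 1 completes the proof. ∎

Take $\mathcal P=\{\Lambda,V\setminus\Lambda\}$, and let $|\partial\Lambda|$ count the interactions crossing the boundary of $\Lambda$. If two models $g,g'\in[-b,b]^M$ have the same data in $\Lambda$, they have the same $g^\Lambda$. By (3),
$$
\sum_{\mu\subset\Lambda}(g_\mu-g'_\mu)^2\le C\,|\partial\Lambda|.\tag{4}
$$
However the data change outside a region, the response of the couplings inside is at most of surface order. The direct problem has no such property: in an ordered ferromagnet, reversing the boundary fields changes the magnetization throughout the volume. Inequality (4) is a precise form of the asymmetry described in [7, 8].

## 3. Two non-factorizable classes of models

### 3.1. Finite-range lattice models

Let $V$ be any finite subset of $\mathbb Z^d$, and let each $\Gamma_\mu$ have diameter at most $R$. The family of monomials is otherwise arbitrary. Following [7], define the cluster contributions $\Delta S_\Gamma$ by
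$$
S_\Lambda=\sum_{\Gamma\subseteq\Lambda}\Delta S_\Gamma\qquad\text{for all }\Lambda\subseteq V .
$$
Here the family of interactions is fixed, whereas [7] fits all pairs in a cluster and selects clusters adaptively.

I truncate this expansion with Fejér weights. Let $\ell_a(\Gamma)$ be the largest difference between the $a$-th coordinates of two sites of $\Gamma$. For an integer $r\ge1$, set
$$
w_r(\Gamma)=\prod_{a=1}^d\Big(1-\frac{\ell_a(\Gamma)}r\Big)_+,\qquad S^{(r)}=\sum_\Gamma w_r(\Gamma)\,\Delta S_\Gamma,\qquad g^{(r)}=-\nabla S^{(r)}.\tag{5}
$$

**Theorem 2.** *The estimator $g^{(r)}$ is $r$-local, and for every $b$,*
$$
0\le\frac{S^{(r)}-S}{M}\le\frac{2bdR}{r},\qquad \frac1M\sum_\mu\psi(g^{(r)}_\mu-g_\mu)\le\frac{2bdR}{\kappa\,r}.
$$
*In particular, the mean square error of $[g^{(r)}]$ is at most $C/r$.*

*Proof.* A set $\Gamma$ is contained in exactly $r^dw_r(\Gamma)$ translates $B$ of the cube $\{1,\dots,r\}^d$. Hence
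$$
S^{(r)}=r^{-d}\sum_BS_{B\cap V},
$$
which shows locality. The translates group into $r^d$ tilings of $\mathbb Z^d$, each inducing a partition $\mathcal P$ of $V$. So $S^{(r)}$ and $g^{(r)}$ are the averages over these partitions of $\sum_{\Lambda\in\mathcal P}S_\Lambda$ and of $g^{\mathcal P}$. An interaction $\mu$ is cut by a fraction $1-w_r(\Gamma_\mu)\le dR/r$ of them. Average Theorem 1, and use the convexity of $\psi$ and (3). ∎

The bound is uniform over critical points, phase coexistence and frustration.

### 3.2. The Ising model

Now let $V=\{1,\dots,L\}^d$ with $d\ge2$, and let the interactions be the nearest-neighbour edges $e=xy\in E$, with no fields. Write $J_e$ for the couplings, $\sigma_e=s_xs_y$ and $m_e=\langle\sigma_e\rangle$. The least error achievable locally is
$$
\mathcal E(r,L)=\inf_{\hat J\ r\text{-local}}\ \sup_{J\in[-b,b]^E}\ \frac1{|E|}\sum_e(\hat J_e-J_e)^2 .
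$$
Let $\beta_c$ be the critical coupling of the homogeneous ferromagnet on $\mathbb Z^d$.

**Theorem 3.**

*(i) If $b<\beta_c$, there is an $r$-local estimator with $|\hat J_e-J_e|\le Ce^{-cr}$ for all $e$, $L$ and $J\in[-b,b]^E$. Moreover, $|\chi^{-1}_{ef}|\le Ce^{-c\operatorname{dist}(e,f)}$.*

*(ii) If $b>\beta_c$, then for all $r\ge1$ and $L\ge Cr$,*
$$
\frac cr\le\mathcal E(r,L)\le\frac Cr .
$$
*Moreover, there are models with couplings in $[0,b]$ for which $|\chi^{-1}_{ef}|\ge c$ with $e$ and $f$ arbitrarily far apart.*

The upper bound in (ii) is Theorem 2. Part (i) and the last assertion are proved in Appendix B. I now prove the lower bound.

Reversing the spins in a set $A$ is a gauge transformation $J\mapsto J^A$. It changes the signs of $J_e$ and $m_e$ on the edges with exactly one endpoint in $A$, and nothing else. If $m_e=0$ on all such edges near some point, the transformation cannot be detected there. I therefore need many edges with zero correlation and sizeable coupling.

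**Lemma 2.** *Consider a zero-field Ising model $p_0$ on any finite graph, whose couplings vanish on a matching $W$ of $n$ edges. Put $X=\sum_{e\in W}\sigma_e$, and suppose that $p_0(X\le\alpha n)\le e^{-\gamma n}$ for some $\alpha\in(0,1)$ and $\gamma>0$. Then the couplings on $W$ can be reset to values $J^*_e$ such that*
$$
m_e=0\quad(e\in W),\qquad \sum_{e\in W}|J^*_e|\ge\tfrac12\big(\gamma n-\log(2/\alpha)\big).
$$
*If $x$ is an endpoint of $e\in W$, then $|J^*_e|$ is at most the sum of the absolute values of the other couplings at $x$.*

*Proof.* Since $W$ is a matching, $\log Z$ tends to infinity with the couplings on $W$. Let $J^*$ minimize it over these couplings, and let $p_*$ be the resulting distribution. Stationarity gives $m_e=0$ on $W$.

Under $p_*$ the variable $X\ge-n$ has mean zero, so $p_*(X\le\alpha n)\ge\alpha/(1+\alpha)\ge\alpha/2$. On the other hand, $p_*\le p_0\exp(2\sum_W|J^*_e|)$. Comparing the two gives the lower bound.

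Finally, let $\rho$ be the mean of $\sigma_e$ when $J^*_e$ alone is set to zero. Then $m_e=(\rho+\tanh J^*_e)/(1+\rho\tanh J^*_e)$, so $\tanh J^*_e=-\rho$. Conditioning on all spins but $s_x$ bounds $|\rho|$ by the hyperbolic tangent of the stated sum. ∎

I apply this to an ordered ferromagnet with a slit. Let $k$ be a power of two, and let $\mathbf e_a$ denote the unit vectors. To each vertex $u$ of the grid $\{1,\dots,3n\}\times\{1-n,\dots,n\}$ attach the cube
$$
Q_u=(k+1)(u_1\mathbf e_1+u_2\mathbf e_2)+\{1,\dots,k\}^d .
$$
Adjacent cubes are separated by one layer of sites.

- The *slit* consists of the $n$ grid edges joining $v_j=(n+j,0)$ to $u_j=(n+j,1)$, for $1\le j\le n$.
- To every other grid edge $\{u,u+\mathbf e_a\}$ attach the *link*, the cube $Q_u+\frac k2\mathbf e_a$.
- Let $y_j\in Q_{v_j}$ have relative coordinates $(k/2,k,k/2,\dots,k/2)$. Put $z_j=y_j+\mathbf e_2$ and $x_j=y_j+2\mathbf e_2\in Q_{u_j}$.

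Let $H$ be the graph formed by the edges of all cubes and links, together with the edges $x_jz_j$. Let $W=\{y_jz_j:1\le j\le n\}$.

**Lemma 3.** *If $b>\beta_c$, there are $k$, $\alpha\in(0,1)$ and $\gamma>0$ such that, for all large $n$, the ferromagnet with coupling $b$ on $H$ satisfies $p_0(X\le\alpha n)\le e^{-\gamma n}$.*

The proof is in Appendix A. Lemma 2 now supplies couplings $J^*_j$ on $W$ with $\sum_j|J^*_j|\ge\gamma n/4$ for large $n$. They satisfy $|J^*_j|\le b$, because $z_j$ has only one other bond. Take $n=n_0r$, where the constant $n_0$ is so large that $2br\le\gamma n/8$. Call $j$ *central* if $r<j\le n-r$. By the Cauchy–Schwarz inequality,
$$
\sum_{j\text{ central}}(J^*_j)^2\ge\frac1n\Big(\frac{\gamma n}8\Big)^2=\frac{\gamma^2n}{64}.\tag{6}
$$

This system fits in a box of sides $3n(k+1),\,2n(k+1),\,k,\dots,k$. Fill $V$ with a rectangular array of disjoint copies and set all other couplings to zero. For $L\ge3n(k+1)$ this defines a model $J\in[-b,b]^E$ containing at least $cL^d/n^2$ copies.

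Let $A$ consist, in each copy, of the sites of $H$ with second coordinate greater than $k$. An edge with exactly one endpoint in $A$ is of one of three kinds.

1. Its endpoints do not belong to the same copy of $H$. The two spins are then independent and symmetric, so $m_e=0$.
2. It belongs to a copy of $W$, so $m_e=0$.
3. It lies in a link joining rows $0$ and $1$ to the left or right of a slit. It is then at distance greater than $r$ from every central edge of every copy, as the first coordinates show.

So $J$ and $J^A$ produce identical data within distance $r$ of each central edge, while their couplings on that edge are opposite. An $r$-local estimator returns the same value $\hat J_j$ for both, and
$$
\tfrac12\big[(\hat J_j-J^*_j)^2+(\hat J_j+J^*_j)^2\big]\ge(J^*_j)^2 .
$$
By (6), its total squared error on one of the two models is at least $cL^d/n$. Since $|E|\le dL^d$, this proves $\mathcal E(r,L)\ge c/r$. ∎

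All magnetizations vanish in these examples, so measuring them would not help. The rate of Theorem 2 is thus also optimal for the Ising model with fields when $b>\beta_c$. Furthermore, (6) shows that for every $r$ some couplings are undetermined to order one. The average over interactions in Theorem 2 therefore cannot be replaced by a maximum.

## 4. Applications

In practice $m$ is replaced by the empirical averages $\bar\phi$ of $T$ independent configurations. Given a partition $\mathcal P$, let $\hat g$ vanish on the cut interactions, and let it minimize $\mathcal L_\Lambda(x;\bar\phi)$ subject to $|x_\mu|\le b$ in each block.

**Corollary 1.** *At every temperature,*
$$
\frac1M\,\mathbb E\|\hat g-g\|_2^2\le\frac{8b}{\kappa}\,\frac{|\partial\mathcal P|}{M}+\frac4{\kappa^2T}.
$$

*Proof.* Put $\delta=\hat g-g$. As in Theorem 1, $\mathcal L_V(\hat g;\bar\phi)\le\mathcal L_V(g;\bar\phi)+2b|\partial\mathcal P|$. Using (1) and $\chi\succeq\kappa$ on the box,
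$$
\frac\kappa2\|\delta\|_2^2\le\mathrm{KL}(p_g\|p_{\hat g})\le2b|\partial\mathcal P|+\delta\cdot(\bar\phi-m).
$$
The last term is at most $\frac\kappa4\|\delta\|_2^2+\frac1\kappa\|\bar\phi-m\|_2^2$, and $\mathbb E\|\bar\phi-m\|_2^2\le M/T$. ∎

On a block of $n$ sites, the Hessian of $\mathcal L_\Lambda$ lies between $\kappa$ and $Dn$ throughout the box. Projected gradient descent therefore converges geometrically, at a cost of $2^{O(n)}$ per step.

On $\mathbb Z^d$, choose the tiling by cubes of side $r=O(1/\varepsilon)$ that cuts fewest interactions. A mean square error $\varepsilon$ is then reached from the averages of $T=O(1/\varepsilon)$ samples, in
$$
N\,2^{O(\varepsilon^{-d})}
$$
operations.

On a planar graph of bounded degree, one can find in time $O(N\log N)$ a partition into blocks of $O(\varepsilon^{-2})$ sites that cuts $O(\varepsilon N)$ edges [17]. The Ising model with arbitrary bounded fields and couplings is then inverted to the same accuracy in $O(N\log N)+N2^{O(\varepsilon^{-2})}$ operations. These bounds are consistent with [1, 2], which concern general graphs.

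## 5. General structure of local solutions

Theorem 1 makes no use of the lattice. It gives accurate local solutions whenever the system can be split into bounded blocks by cutting a small fraction of its interactions. This geometric condition takes the place of factorization.

Since the problem is exactly local on trees, one might expect the absence of short loops to be enough as well. It is not.

**Proposition 1.** *There is $c>0$ with the following property. For every $r$ there is a $14$-regular graph of girth greater than $2r+3$ on which every $r$-local estimator has mean square error at least $c$ for some zero-field Ising model with $|J_e|\le52$.*

*Proof.* Take a large bipartite $14$-regular Ramanujan graph of the required girth [18]. Its second eigenvalue is at most $2\sqrt{13}$, so at least $3|U|$ edges leave any set $U$ with $|U|\le N/2$. Let $W$ be a perfect matching, so that $n=N/2$, and put coupling $4$ on all other edges.

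If $X\le n/2$, at least $N/8$ edges of $W$ join opposite spins. There are then at least $N/8$ minority spins, and hence at least $N/4$ unsatisfied edges outside $W$. Therefore $p_0(X\le n/2)\le2^Ne^{-2N}\le e^{-2n}$. Lemma 2 gives a model $J$ with $m_e=0$ on $W$, $|J_e|\le52$ and $\sum_WJ_e^2\ge cN$.

Choose $A\subseteq V$ uniformly at random and consider $J^A$. For $e\in W$, the edges within distance $r$ of $e$ form a tree. Let $A_e$ be the vertex set of one of the two components obtained by deleting $e$ from it. Replacing $A$ by $A\triangle A_e$ preserves the law of $A$ and reverses $J^A_e$. It changes no correlation in the tree, because $m_e=0$. The expected squared error on $e$ is thus at least $J_e^2$. Summing over $W$ proves the claim. ∎

At low temperature, then, the tree formula of [8] cannot be repaired on all locally tree-like graphs by corrections of bounded range.

## 6. Conclusions

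Locality of the inverse problem does not require factorization. On any lattice, at any temperature, the cluster sum (5) reproduces the entropy and the couplings with error $O(1/r)$.

The stronger expectation, that the inverse Fisher information is uniformly short ranged, holds for the zero-field Ising model when $b<\beta_c$ and fails when $b>\beta_c$. In the latter regime a distant interaction can frustrate a whole surface of bonds, and the rate $1/r$ is optimal.

The lower bounds are worst-case statements, obtained with inhomogeneous couplings, and particular models may do better. I have not determined the rate at $b=\beta_c$, nor the threshold for exponential locality in arbitrary fields.

## Appendix A. Rigidity of the slit

Let $\mathbb P$ be the random-cluster measure on $H$ with $q=2$ and edge parameter $1-e^{-2b}$. I use the following standard facts [19].

- The spins are obtained by giving each open cluster an independent fair sign.
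- Each edge is open with conditional probability at least $\tanh b$.
- Given the edges outside a cube, the law inside is a random-cluster measure with some boundary condition. Every such measure satisfies the FKG inequality.

Call a cube of side $k$ *good* if its open edges contain a cluster that touches all its faces and includes every open path in the cube of diameter at least $k/4$. I call this its *main cluster*. The coarse-graining theorem states that for $b>\beta_c$ there is $c_0>0$ such that, for all large $k$ and every boundary condition on the cube,
$$
\mathbb P(\text{the cube is good})\ge1-e^{-c_0k}.\tag{7}
$$
For $d\ge3$ this is due to Pisztora [20], together with Bodineau's identification of the slab threshold with $\beta_c$ [21]. For $d=2$ it is due to Couronné and Messikh [22].

**Step 1: individual sites.** Call a site $x$ of a cube $Q$ of side $k=2^i$ *long* if an open path in $Q$ starting at $x$ has diameter at least $k/4$. I claim that
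$$
\mathbb P(x\text{ is long})\ge\theta>0,\tag{8}
$$
uniformly in large $k$, in $x$ and in the boundary condition.

Consider the dyadic subcubes $Q^{i_0}\subset\dots\subset Q^i=Q$ containing $x$. By (7), for a large fixed $i_0$ they are all good with probability at least $1/2$. In that case the main cluster of each lies in the main cluster of the next. So the increasing event that some cluster meets $Q^{i_0}$ and all faces of $Q$ has probability at least $1/2$. By FKG, requiring also that all edges of $Q^{i_0}$ be open costs a factor independent of $k$. Both events together make $x$ long, which proves (8).

Set $\lambda=\theta^2\tanh b$. Call $j$ *active* if $x_j$ is long in $Q_{u_j}$, $y_j$ is long in $Q_{v_j}$, and $x_jz_j$ is open. These events involve disjoint sets of edges. By successive conditioning, the number of active indices dominates a binomial variable with parameters $n$ and $\lambda$.

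**Step 2: connections around the slit.** Call a grid edge outside the slit *good* if its link and its two cubes are good, and *bad* otherwise. An open crossing of a good link in the direction of its edge has a piece of diameter at least $k/2-2\ge k/4$ in each of the two cubes. A good edge therefore connects their main clusters.

Any $h$ grid edges include at least $h/4$ with no common endpoints, and these depend on disjoint sets of lattice edges. By (7), $h$ given edges are all bad with probability at most $(3e^{-c_0k})^{h/4}$.

Call $j$ *joined* if a path of good edges connects $u_j$ to $v_j$, and let $Y$ be the number of indices that are not joined. The duals of the slit edges form a horizontal path, at dual distance $n$ from the outer face of the grid. Let $\mathcal D$ be the set of bad edges whose duals are connected to this path through duals of bad edges.

Suppose that $j$ is not joined. By planar duality, there is a dual cycle through the $j$-th slit edge that crosses only slit edges and bad edges. It contains a subpath, crossing only bad edges, from a point of the slit on the right of $j$ to a point on its left. If $|\mathcal D|<n$, this subpath avoids the outer face, so it crosses a vertical edge of $\mathcal D$ in column $n+j$. Different indices give different edges. Since also $Y\le n$, in all cases $|\mathcal D|\ge Y$.

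Put $h=\lceil\lambda n/8\rceil$. If $Y\ge h$, there are $h$ bad edges whose duals, together with those of the slit, form a connected subgraph of the square lattice with at most $2n$ edges. Such a subgraph is determined by a walk from a fixed vertex that traverses each edge twice, so there are at most $16^{2n}$ of them. Hence
$$
\mathbb P(Y\ge\lambda n/8)\le16^{2n}\big(3e^{-c_0k}\big)^{\lambda n/32}\le e^{-n}
$$
for a sufficiently large $k$, which I now fix. This choice is possible because $\lambda$ does not depend on $k$.

**Step 3: the spins.** If $j$ is active and joined, then $y_j$ and $z_j$ lie in the same cluster, and $s_{y_j}s_{z_j}=1$.

Apart from $x_jz_j$, the edges of $H$ leaving $Q_{u_j}$ or $Q_{v_j}$ start at distance at least $k/2-1$ from $x_j$ or $y_j$ respectively. So if $j$ is not active, one of $y_j,z_j$ lies in a cluster containing no other endpoint of $W$. Given the clusters, the variables $s_{y_j}s_{z_j}$ for inactive $j$ are therefore independent fair signs.

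By Step 2 and Hoeffding's inequality, the following all hold with probability at least $1-3e^{-cn}$:

- at least $3\lambda n/4$ indices are active;
- $Y\le\lambda n/8$;
- the fair signs sum to at least $-\lambda n/4$.

Then $X\ge3\lambda n/4-2Y-\lambda n/4\ge\lambda n/4$. This proves Lemma 3 with $\alpha=\lambda/5$. ∎

## Appendix B. The inverse Fisher information

**Below the threshold.** I use a comparison due to Newman [23]; see also [24, Section 9]. Take zero-field couplings with $|J_e|\le b$ in a cube $\Lambda$, and any two boundary conditions. The two Gibbs measures can be coupled so that the spins in a set $U$ agree except with probability at most $\sum_{x\in U}\langle s_x\rangle^+_\Lambda$. Here $\langle\cdot\rangle^+_\Lambda$ is the ferromagnet with coupling $b$ and plus boundary condition.

The reason is that forbidding frustrated cycles only lowers the conditional probability that an edge is open. Both random-cluster measures are thus dominated by the wired ferromagnetic one. Revealing the boundary cluster of the latter, edge by edge, leaves a region where both are the same free measure.

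For $b<\beta_c$, the ferromagnetic two-point function decays exponentially [25]. By the GHS inequality, $\langle s_x\rangle^+_\Lambda\le2db\sum_y\langle s_xs_y\rangle_\Lambda$, where $y$ runs over the boundary sites of $\Lambda$. Apply the comparison with $U=e$, in the largest cube centred at an endpoint of $e$ that avoids $f$, setting couplings outside $V$ to zero. Conditioning on the exterior of this cube gives
$$
|\chi_{ef}(J)|\le Ce^{-c\operatorname{dist}(e,f)}\qquad\text{for all }J\in[-b,b]^E.\tag{9}
$$

For $J,J'\in[-b,b]^E$, define
$$
G=\int_0^1\chi\big(J'+t(J-J')\big)\,dt,\qquad\text{so that}\qquad m(J)-m(J')=G\,(J-J').
$$
The matrix $G$ satisfies (9) and $G\succeq\kappa$.

To bound its inverse I use the Combes–Thomas conjugation [26]. Fix $e$, and let $\Theta$ be the diagonal matrix with entries $\Theta_{ff}=e^{\tau\operatorname{dist}(e,f)}$. By (9), for a small constant $\tau>0$ all absolute row and column sums of $\Theta G\Theta^{-1}-G$ are at most $\kappa/2$. Hence $\|\Theta G^{-1}\Theta^{-1}\|\le2/\kappa$, and
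$$
|G^{-1}_{ef}|\le\frac2\kappa\,e^{-\tau\operatorname{dist}(e,f)}.
$$
Taking $J'=J$ proves the bound on $\chi^{-1}$.

For the estimator, choose any $J'\in[-b,b]^E$ that reproduces the data within distance $r$ of $e$, and output $J'_e$. Then
$$
|J'_e-J_e|\le2\sum_{f:\,\operatorname{dist}(e,f)>r}|G^{-1}_{ef}|\le Ce^{-cr}.
$$
This proves Theorem 3(i). ∎

**Above the threshold.** Let $Q$ be a cube whose side $k$ is a large power of two, and let $Q'=Q+(k+1)\mathbf e_2$. Choose sites $y,y'$ at distance $k-1$ on the face of $Q$ that looks at $Q'$. Put $z=y+\mathbf e_2$ and $x=y+2\mathbf e_2$, and define $z',x'$ in the same way. Give coupling $b$ to the edges of both cubes and to $xz$ and $x'z'$. Set all other couplings to zero.

The distribution is invariant under reversal of $Q$ and, separately, of $Q'\cup\{z,z'\}$. The only edge variables odd under both reversals are those of $e=yz$ and $f=y'z'$. They therefore have zero mean and are uncorrelated with all the others. So $\chi$ has the diagonal block
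$$
\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad \rho=\tanh^2(b)\,\langle s_ys_{y'}\rangle\langle s_xs_{x'}\rangle .
$$
Two long sites of a good cube are connected. By FKG, (7) and (8), each of the two correlations is at least $\theta^2-e^{-c_0k}$. Hence $\chi^{-1}_{ef}=-\rho/(1-\rho^2)$ stays bounded away from zero as $k\to\infty$. This completes the proof of Theorem 3. ∎
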